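\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.77,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Cy}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bW}{\mathbf W}
\newcommand{\be}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{\bf Sharp stability of critical points of the Caffarelli-Kohn-Nirenberg inequality across the Felli-Schneider curve at arbitrary energy}
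\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative approximate solutions of the critical Hardy-H\'enon equation
\[
H(u):=\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-pb}|u|^{p-2}u=0,\quad u\in D_a^{1,2}(\R^n).
\]
Let $\Gamma(u)$ be the dual norm of $H(u)$, and let $D(u)$ be the distance from $u$ to the finite sums of positive solutions. On the Felli-Schneider curve, Zhou and Zou (for one bubble) and Wei and Wu (for a fixed number of bubbles) proved that $D(u)\le C\Gamma(u)^{1/3}$. We remove the hypothesis on the energy and find the optimal bound for $D(u)$ as a joint function of the residual, the energy and the signed distance of $(a,b)$ from the curve. On the curve it reads
\[
D(u)\le C(n,p)\left(\|u\|^{2/3}\Gamma(u)^{1/3}+\|u\|\,F\big(\|u\|\Gamma(u)\big)\right),
\]
where $F$ is the modulus of the non-degenerate theory. The optimal bound covers the symmetry region, the curve, and a neighbourhood of the curve in the symmetry breaking region. In that neighbourhood a third term appears, and we classify all positive solutions. For $\nu$ bubbles on the curve we also obtain the exact asymptotic constant, and we answer a question of Zhou and Zou on the non-degenerate part of $u$. Finally, at bounded energy we prove a H\"older estimate for all parameters.
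\vskip0.1in
\noindent{\bf Key words:} Caffarelli-Kohn-Nirenberg inequality, Struwe decomposition, degenerate stability, symmetry breaking.
\vskip0.1in
\noindent{\bf 2020 Mathematics Subject Classification:} 35J61; 35B35; 46E35; 26D10
\end{abstract}

\section{Introduction}
The subject of this paper is the quantitative stability of the equation
\begin{equation}\label{eq}
H(u):=\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-pb}|u|^{p-2}u=0,\quad u\in D^{1,2}_a(\R^n),
\end{equation}
for parameters in the range
\begin{equation}\label{cond}
n\ge2,\quad a<\frac{n-2}2,\quad a<b<a+1,\quad p=\frac{2n}{n-2+2(b-a)}.
\end{equation}
Here $D^{1,2}_a(\R^n)$ is the energy space, normed by $\|u\|^2=\int_{\R^n}|x|^{-2a}|\nabla u|^2\dd x$. Suitably normalized critical points of the Caffarelli-Kohn-Nirenberg inequality \cite{CKN}
\begin{equation}\label{ckn}
S(a,b,n)\,\big\||x|^{-b}u\big\|_{L^p(\R^n)}^2\le\|u\|^2
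\end{equation}
solve \eqref{eq}. We put
\[
\Lambda:=\Big(\frac{n-2-2a}2\Big)^2,\quad \Lambda_{\rm FS}:=\frac{4(n-1)}{p^2-4},\quad \ve:=(n-1)\Big(\frac1\Lambda-\frac1{\Lambda_{\rm FS}}\Big).
\]
Then \eqref{cond} amounts to $\Lambda>0$ and $2<p<2^*$, where $2^*=\frac{2n}{n-2}$ ($2^*=\infty$ if $n=2$). The Felli-Schneider curve is the set $\{\ve=0\}$.

Let $\M$ be the set of positive solutions of \eqref{eq}. For $\ve\ge0$, a theorem of Dolbeault, Esteban and Loss \cite{DEL} says that $\M$ consists of the \textbf{Talenti bubbles}
\[
U_\lambda(x)=\lambda^{\sqrt\Lambda}(2p\Lambda)^{\frac1{p-2}}\big(1+|\lambda x|^{(p-2)\sqrt\Lambda}\big)^{-\frac2{p-2}},\quad\lambda>0.
\]
For $\ve<0$, extremals of \eqref{ckn} exist and are not radial, by the work of Catrina and Wang \cite{CW} and of Felli and Schneider \cite{FS}. Dolbeault and Esteban \cite{DE} studied the bifurcating branch by formal expansions.

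Stability theory asks how close $u\ge0$ must be to a sum of elements of $\M$ when
\[
\Gamma(u):=\|H(u)\|_{D_a^{-1,2}(\R^n)}
\]
is small. For the Sobolev inequality the qualitative answer is due to Struwe \cite{Str}. Sharp rates were found by Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and Wei \cite{DSW}. These works fix the number $\nu$ of bubbles in advance. For \eqref{eq} this means that one assumes
\begin{equation}\label{energy}
(\nu-\tfrac12)\|U_1\|^2\le\|u\|^2\le(\nu+\tfrac12)\|U_1\|^2
\end{equation}
and estimates $D_\nu(u):=\inf_{\lambda_i>0}\|u-\sum_{i=1}^\nu U_{\lambda_i}\|$. Set
\[
F(x):=\begin{cases}x,&p>3,\\ x(1+|\ln x|)^{1/2},&p=3,\\ x^{(p-1)/2},&p<3,\end{cases}
\qquad F_1(x):=\begin{cases}x,&\nu=1,\\F(x),&\nu\ge2.\end{cases}
\]
For $\ve>0$, Wei and Wu \cite{WW1} proved the sharp estimate $D_\nu(u)\le CF_1(\Gamma(u))$.

For $\ve=0$, the kernel of the linearized equation at $U_\lambda$ contains an $n$-dimensional space $X_\lambda$ orthogonal to $\partial_\lambda U_\lambda$. Frank and Peteranderl \cite{FP} showed that \eqref{ckn} then has a quartic remainder. Li and Wei \cite{LW} recently found the dependence of its constant on the dimension. For critical points, Zhou and Zou \cite{ZZ} proved the sharp estimate
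\begin{equation}\label{cubic}
D_\nu(u)^3\le C\,\Gamma(u)
\end{equation}
for $\nu=1$, and Wei and Wu \cite{WW2} proved it for every fixed $\nu$. Zhou and Zou also obtained a conditional bound by $F_1(\Gamma(u))$ for the part of the error orthogonal to the spaces $X_{\lambda_i}$.

Two questions motivate this paper. The first is whether \eqref{energy} can be removed. The constants above depend on $\nu$ in an unspecified way, and Struwe's theorem, on which they rest, needs bounded energy. The second is what happens when $\ve$ passes through zero. The constant of \cite{WW1} must blow up as $\ve\downarrow0$, and none of the stability results above applies when $\ve<0$.

To state our results, let
\[
D(u):=\inf\Big\{\Big\|u-\sum_{i=1}^mB_i\Big\|\;:\;m\ge0,\ B_i\in\M\Big\}.
\]
With $\ve_-:=\max\{-\ve,0\}$, define
\begin{equation}\label{Omega}
\Omega_\ve(E,\gamma):=\min\Big\{\frac\gamma{|\ve|},\,E^{2/3}\gamma^{1/3}\Big\}+E\,F(E\gamma)+E\min\Big\{\sqrt{\ve_-},\,\frac{E\gamma}{\sqrt{\ve_-}}\Big\}.
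\end{equation}
A quotient with zero denominator is read as $+\infty$, so the last term vanishes for $\ve\ge0$.

\begin{theorem}\label{thm1}
Assume $n\ge2$, $2<p<2^*$ and $\ve_1>0$. There are positive constants $\ve_0,C,E_0$, depending only on $n,p,\ve_1$, such that for $-\ve_0\le\ve\le\ve_1$ every nonnegative $u\in D^{1,2}_a(\R^n)$ satisfies
\begin{equation}\label{main}
D(u)\le C\,\Omega_\ve\big(\|u\|,\Gamma(u)\big).
\end{equation}
The estimate is sharp in all three variables: for every such $\ve$, every $E\ge E_0$ and every $0<\gamma\le1/E$, there is a positive $u$ with
\begin{equation}\label{sharp}
\|u\|\le E,\quad\Gamma(u)\le\gamma,\quad D(u)\ge C^{-1}\Omega_\ve(E,\gamma).
\end{equation}
\end{theorem}

For $\gamma\ge1/E$ the trivial bound $D(u)\le E$ is optimal, by the case $\gamma=1/E$ of \eqref{sharp}. The proof also gives a classification beyond the curve.

\begin{corollary}\label{cor}
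If $-\ve_0\le\ve<0$, then $\M$ consists of the Talenti bubbles and of the dilations and rotations of one non-radial solution. In particular, the extremal of \eqref{ckn} is unique up to dilations, rotations and scalar multiples.
\end{corollary}

On the curve, and for fixed $\nu$, we can be more precise.

\begin{theorem}\label{thm2}
Assume $n\ge2$, $2<p<2^*$, $\ve=0$ and $\nu\ge1$. Let $u$ range over the nonnegative functions satisfying \eqref{energy}.

{\rm(i)} With the constant $R=R(n,p)>0$ defined in \eqref{R},
\[
\lim_{\gamma\to0}\ \sup_{0<\Gamma(u)\le\gamma}\frac{D_\nu(u)^3}{\Gamma(u)}=\frac\nu R.
\]

{\rm(ii)} Suppose that $D_\nu(u)$ is attained at $\lambda_1,\dots,\lambda_\nu$. Let $\Pi$ be the orthogonal projection onto $\sum_iX_{\lambda_i}$. Then, with constants depending only on $n,p,\nu$,
\begin{equation}\label{proj}
\Big\|u-\Pi u-\sum_{i=1}^\nu U_{\lambda_i}\Big\|\le C\big(F_1(\Gamma(u))+\|\Pi u\|^2\big)\le C'\big(F_1(\Gamma(u))+\Gamma(u)^{2/3}\big).
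\end{equation}
If $\nu\ge2$ and $p\le\frac73$, the left side is therefore at most $CF_1(\Gamma(u))$. In all other cases, neither the exponent $2$ nor the exponent $\frac23$ can be increased.
\end{theorem}

Our last result holds in the whole range \eqref{cond}.

\begin{theorem}\label{thm3}
Assume \eqref{cond} and let $E>0$. There are $\tau,C>0$, depending on $n,a,b,E$, such that $D(u)\le C\,\Gamma(u)^\tau$ for all nonnegative $u$ with $\|u\|\le E$.
\end{theorem}

\begin{remark}
Let $\ve=0$. Under \eqref{energy}, estimate \eqref{main} becomes
\[
D(u)\le C(n,p)\Big((\nu\Gamma(u))^{1/3}+\sqrt\nu\,F\big(\sqrt\nu\,\Gamma(u)\big)\Big).
\]
Theorem \ref{thm1} also gives $D(u)^3\le C(\|u\|^2+\|u\|^4)\Gamma(u)$ for all $u\ge0$, and shows that the power $4$ is optimal. So the global constant in the cubic estimate grows like $\nu^2$, while the asymptotic constant is exactly linear in $\nu$.
\end{remark}

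\begin{remark}
In \cite{ZZ}, the left side of \eqref{proj} is bounded by $CF_1(\Gamma(u))$ provided that it exceeds $C\|\Pi u\|^{\min\{2,p-1\}}$ (for $\nu=1$) or $CF_1(\|\Pi u\|^2)$ (for $\nu\ge2$). It is asked in \cite[Remark 1.5]{ZZ} whether these restrictions are sharp for $\nu=1$, $p<3$ and for $\nu\ge2$, $p\le3$. By Theorem \ref{thm2} they are not. No restriction is needed if $\nu\ge2$ and $p\le\frac73$, and otherwise the correct threshold is $C\|\Pi u\|^2$.
\end{remark}

\begin{remark}
We do not determine the optimal exponent in Theorem \ref{thm3} when $\ve<-\ve_0$. Nor do we track the constants of Theorem \ref{thm1} in $n$, $p$ and $\ve_1$.
\end{remark}

We now describe the methods. The first step is a version of Struwe's theorem without an energy bound. The product $\|u\|\Gamma(u)$ controls the Pohozaev invariant at every scale. When it is small, a Liouville theorem and a connectedness argument exclude all local limits of infinite energy. This use of the Pohozaev invariant goes back to the theory of isolated singularities \cite{CGS,KMPS}. The Liouville theorem rests on the computations of \cite{DEL}, arranged as in the $P$-function method of Ciraolo and Polvara \cite{CP}.

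The second step is a finite-dimensional reduction in the spirit of \cite{DSW,WW1,WW2,ZZ}, with constants independent of the number of bubbles. Let $Q_i$ be the interaction of the $i$-th and $(i+1)$-th bubbles, and let $y_i\in\R^n$ be the degenerate component of the $i$-th bubble. To leading order, and up to positive coefficients, the residual controls in $\ell^2$ the sequences
\[
Q_i-Q_{i-1}\quad\text{and}\quad\big(\ve+|y_i|^2+Q_{i-1}+Q_i\big)y_i .
\]
The sign of $|y_i|^2$ comes from \cite{FP}. The sign of $Q_{i-1}+Q_i$ is a main new point: neighbouring bubbles stabilize the degenerate directions. It is needed because, in a long chain, $Q_i$ can be much larger than $\Gamma(u)$. For Theorem \ref{thm3} we use the \L ojasiewicz inequality, an idea employed for the Yamabe problem by Engelstein, Neumayer and Spolaor \cite{ENS}.

Section \ref{sec2} contains the reformulation on the cylinder and the compactness theory. The reduction is carried out in Section \ref{sec3}. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec5}.

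\vskip0.1in
\noindent\textbf{Notations.} We write $f\lesssim g$ or $f=O(g)$ for a bound with a constant depending only on $n,p,\ve_1$, unless stated otherwise, and $f\approx g$ for two-sided bounds. For a finite sequence $x=(x_i)$ of numbers or vectors, $|x|_2^2=\sum_i|x_i|^2$. Products and functions of sequences are taken termwise. We set $q:=p-1$, $\alpha:=\frac{p-2}2$ and $N:=\frac{2p}{p-2}>n$.

\section{A reformulation and some technical lemmas}\label{sec2}
\subsection{A reformulation}
Let $\Cy=\R\times\Sp$, with variables $(s,\theta)$. Put
\[
\kappa:=\Lambda^{-1},\quad L:=-\partial_s^2-\kappa\Delta_\theta+1,\quad\|v\|^2:=\langle Lv,v\rangle,
\]
and let $\|\cdot\|_*$ be the dual norm. Note that $1+(n-1)\kappa=\frac{p^2}4+\ve$. For nonnegative functions, the Emden-Fowler transformation
\[
u(x)=\Lambda^{\frac1{p-2}}|x|^{-\sqrt\Lambda}\,v\big(-\sqrt\Lambda\ln|x|,\,x/|x|\big)
\]
turns \eqref{eq} into $Lv=v^q$. We set $\Gamma(v):=\|Lv-v^q\|_*$ and define $\M$, $D$, $D_\nu$ on $\Cy$ as before. The quantities $\|u\|$, $\Gamma(u)$, $D(u)$, $D_\nu(u)$ equal those of $v$ multiplied by $\Lambda^{\frac{p+2}{4(p-2)}}$. In all our statements $\kappa$ stays in a compact subset of $(0,\infty)$, so it suffices to work on $\Cy$.

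The Talenti bubbles become the translates of $V(s)=(p/2)^{\frac1{p-2}}\cosh(\alpha s)^{-1/\alpha}$. This function does not depend on $\kappa$, and
\[
V'^2=V^2-\tfrac2pV^p,\qquad \lim_{|s|\to\infty}e^{|s|}V(s)=A:=(2p)^{\frac1{p-2}}.
\]

Functions of $s$ alone are called radial. We write $\bar f(s)$ for the mean of $f(s,\cdot)$, $[f](s)$ for its $L^2(\Sp)$-norm, and $\|f\|_\ul:=\sup_t\|f\|_{L^p([t,t+1]\times\Sp)}$. The H\"older and Sobolev inequalities on unit slabs give
\begin{equation}\label{slab}
\big\||f|^{p-2}g\big\|_*\lesssim\|f\|_\ul^{p-2}\|g\|.
\end{equation}
Expansion in spherical harmonics and the maximum principle give, respectively,
\begin{equation}\label{green}
[L^{-1}f]\le\tfrac12e^{-|\cdot|}*[f],\qquad |L^{-1}f|\le\tfrac12e^{-|\cdot|}*\omega\quad\text{if }|f|\le\omega(s).
\end{equation}
The Pohozaev invariant of a function $w\ge0$, and its derivative, are
\begin{equation}\label{ham}
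\cH_w(s):=\int_{\Sp}\Big(\frac{\kappa|\nabla_\theta w|^2+w^2-w_s^2}2-\frac{w^p}p\Big)\dd\theta,\qquad \cH_w'(s)=\int_{\Sp}(Lw-w^q)w_s\dd\theta .
\end{equation}

\subsection{Some technical lemmas}
The first lemma collects the results that we quote from \cite{FS,FP} (part (a)), from \cite{FP} (part (b)) and from \cite[Section 5]{DEL} (part (c)).

\begin{lemma}\label{known}
{\rm(a)} If $\ve=0$, the operator $L-qV^{p-2}$ is nonnegative on the $H^1$-orthogonal complement of $V$. Its kernel in $H^1(\Cy)$ is spanned by $V'$ and $V^{p/2}\theta_l$, $1\le l\le n$.

{\rm(b)} If $\ve=0$, every $v\in H^1(\Cy)$ satisfies
\[
\|v\|^2\Big(\|v\|^2-\|V\|^{2-\frac4p}\|v\|_{L^p}^2\Big)\gtrsim\inf_{c,t\in\R}\|v-cV(\cdot-t)\|^4 .
\]

{\rm(c)} Every smooth positive function $f$ on $\Sp$ satisfies
\[
\int f^{1-N}\Big(|\nabla_\theta^2f|^2+(n-2)|\nabla_\theta f|^2-\frac{(\Delta_\theta f)^2}{N-1}\Big)\ge\frac{(n-1)(N-2)}{N-1}\int f^{1-N}|\nabla_\theta f|^2 .
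\]
\end{lemma}

The second lemma replaces an approximate solution by a regular one.

\begin{lemma}\label{reg}
Let $0\le v\in H^1(\Cy)$ and $\|v\|_\ul\le M$. There is a function $0\le w\in H^2(\Cy)$ such that, with constants depending also on $M$,
\[
\|w\|_{C^{2,1/2}}\lesssim1,\quad \|w-v\|+\|Lw-w^q\|_{L^2\cap L^\infty}\lesssim\Gamma(v),\quad\sup|\cH_w|\lesssim\|v\|\Gamma(v).
\]
\end{lemma}
\begin{proof}
Let $v_0=v$ and $v_{j+1}=L^{-1}v_j^q$. Suppose that $v_j$ is bounded in $L^r$ on unit slabs, with $r\ge p$. By elliptic estimates and the exponential decay of the kernel of $L^{-1}$, $v_{j+1}$ is then bounded in $L^{\tilde r}$ on unit slabs whenever $\frac1{\tilde r}>\frac qr-\frac2n$. Since $\frac{p-2}p<\frac2n$, after finitely many steps $v_j$ is bounded in $L^\infty$, and then in $C^{2,1/2}$.

We have $\|v_1-v_0\|=\Gamma(v)$. Thus \eqref{slab} gives $\|v_{j+1}-v_j\|\lesssim\Gamma(v)$ and $\|v_j\|\lesssim\|v\|$ for each fixed $j$. Once the iterates are bounded, $|v_{j+1}-v_j|\lesssim L^{-1}|v_j-v_{j-1}|$. Finitely many further steps therefore give $\|v_j-v_{j-1}\|_{L^\infty}\lesssim\Gamma(v)$. Take $w=v_j$, so that $Lw-w^q=v_{j-1}^q-v_j^q$. The last bound follows by integrating \eqref{ham}.
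\end{proof}

The third lemma relates the size of a neck to the Pohozaev invariant.

\begin{lemma}\label{neck}
Let $\kappa_k\to\kappa>0$, and let $w_k>0$ be uniformly bounded functions on $\Cy$. Assume that $\bar w_k'(0)=0$, $\ell_k:=\bar w_k(0)\to0$ and $\|Lw_k-w_k^q\|_{L^\infty}=o(\ell_k)$. Then $\ell_k^{-2}\cH_{w_k}(0)\to\frac12|\Sp|$.
\end{lemma}
\begin{proof}
By the Harnack inequality and elliptic estimates, $w_k/\ell_k$ is precompact in $C^1_{\rm loc}$. Any limit $w$ satisfies $w\ge0$, $Lw=0$ and $\bar w=\cosh s$. Its coefficient along a nonconstant spherical harmonic is thus $O(\cosh s)$. This coefficient is also a combination of $e^{\pm\tau s}$ with $\tau>1$, so it vanishes. Hence $w=\cosh s$, and the claim follows.
\end{proof}

The fourth lemma is a Liouville theorem that needs decay at only one end.

\begin{lemma}\label{liou}
Let $\ve\ge0$. Let $w>0$ be a bounded solution of $Lw=w^q$ on $\Cy$ with $\bar w(s)\to0$ as $s\to-\infty$. Then $w$ is a translate of $V$.
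\end{lemma}
\begin{proof}
By the Harnack and Schauder estimates, $w\approx\bar w$ and all derivatives of $w$ are $O(w)$. The equation $\bar w-\bar w''=\overline{w^q}=O(\bar w^q)$ gives $w\gtrsim e^{-|s|}$. It also gives $\bar w=c_0e^s+O(e^{qs})$ as $s\to-\infty$, with $c_0>0$. Since $1+(n-1)\kappa\ge p^2/4$ and $q>p/2$, we have $[w-\bar w]\lesssim e^{-p|\cdot|/2}*[w^q]\lesssim e^{ps/2}$. By interior estimates,
\begin{equation}\label{asym}
w=c_0e^s+O(e^{ps/2})\quad\text{in }C^2,\text{ as }s\to-\infty.
\end{equation}

Put $r=e^{\alpha s}$, $P=rw^{-\alpha}$ and $k=\kappa/\alpha^2$. The condition $\ve\ge0$ reads $k(n-1)\ge N-1$. Let
\[
\cD=\partial_r^2+\tfrac{N-1}r\partial_r+\tfrac k{r^2}\Delta_\theta,\qquad\nabla=\big(\partial_r,\tfrac{\sqrt k}r\nabla_\theta\big).
\]
The equation becomes $P\cD P=\frac N2|\nabla P|^2+\frac1\alpha$. Applying $\cD$ to it gives
\begin{equation}\label{Pfun}
P\,\cD(\cD P)+(2-N)\nabla P\cdot\nabla\cD P=N\mathsf K,
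\end{equation}
where $\mathsf K:=\frac12\cD|\nabla P|^2-\nabla P\cdot\nabla\cD P-\frac1N(\cD P)^2$. By Bochner's formula on the sphere,
\begin{align*}
\mathsf K={}&\frac{N-1}N\Big(P_{rr}-\frac{P_r}r-\frac{k\Delta_\theta P}{(N-1)r^2}\Big)^2+\frac{2k}{r^2}\Big|\nabla_\theta\Big(P_r-\frac Pr\Big)\Big|^2\\
&+\frac{k^2}{r^4}\Big(|\nabla^2_\theta P|^2+(n-2)|\nabla_\theta P|^2-\frac{(\Delta_\theta P)^2}{N-1}-\frac{N-2}k|\nabla_\theta P|^2\Big).
\end{align*}
By Lemma \ref{known}(c), the second line has a nonnegative integral against $P^{1-N}\dd\theta$. Let
\[
\Psi(r):=r^{N-1}\int_{\Sp}P^{2-N}\partial_r\cD P=\int_{\Sp}w^2\,r\partial_r\cD P .
\]
Then \eqref{Pfun} gives $\Psi'=Nr^{N-1}\int_{\Sp}P^{1-N}\mathsf K\ge0$.

As $r\to0$, \eqref{asym} says that $P=c_0^{-\alpha}+O(r)$, with two derivatives in $(s,\theta)$. The equation for $P$ then gives $r\partial_r\cD P=O(1)$, so $\Psi\to0$. As $r\to\infty$, we have $r\partial_r\cD P=O(P/r^2)$. Thus $\Psi=O(r^{-1}\bar w^{2-\alpha})=O(e^{-\alpha s}+e^{-2s})\to0$.

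Hence $\Psi\equiv0$, and the first square in $\mathsf K$ vanishes. Taking means, we get $\bar P_{rr}=\bar P_r/r$, that is, $\bar P=c_1+c_2r^2$. Since $P\gtrsim r$, we have $c_2>0$. So $w\approx e^{-|s|}$ and $w\in H^1(\Cy)$, and the classification in \cite{DEL} applies.
\end{proof}

The last lemma is the compactness principle at arbitrary energy.

\begin{lemma}\label{comp}
Let $\ve_k\to\ve\ge0$, and let $0\le v_k\in H^1(\Cy)$ satisfy $(1+\|v_k\|)\Gamma(v_k)\to0$, where $\Gamma(v_k)$ is taken with the parameter $\ve_k$. Then there are finite, possibly empty, sums $\sigma_k$ of translates of $V$ such that $\|v_k-\sigma_k\|_\ul\to0$ and the least distance between their centres tends to infinity.
\end{lemma}
\begin{proof}
\emph{Step 1: $\|v_k\|_\ul$ is bounded.} Use balls for the metric $\mathrm ds^2+\kappa_k^{-1}\mathrm d\theta^2$. If the claim fails, then along a subsequence there are radii $r_k\to0$ and points $x_k$ with
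\[
r_k^{N-n}\int_{B_{r_k}(x_k)}v_k^p=\max_{x\in\Cy}\,r_k^{N-n}\int_{B_{r_k}(x)}v_k^p=1 .
\]
The functions $r_k^{1/\alpha}v_k(\exp_{x_k}(r_k\,\cdot))$ are bounded in $L^p_{\rm loc}(\R^n)$. Their residuals are $O(r_k^{(N-n)/2}\Gamma(v_k))$ in $H^{-1}_{\rm loc}$. By Caccioppoli's inequality they are bounded in $H^1_{\rm loc}$, so a subsequence converges strongly in $L^p_{\rm loc}$. The limit is a nonzero nonnegative solution of $-\Delta w=w^q$ in $\R^n$. As $p<2^*$, this contradicts the theorem of Gidas and Spruck \cite{GS}. (For $n=2$, positive superharmonic functions are constant.)

\emph{Step 2: local limits.} Let $w_k$ be given by Lemma \ref{reg}. Let $\mathcal K$ be the set of all $C^2_{\rm loc}$-limits of translates of subsequences of $(w_k)$. Its elements are uniformly bounded nonnegative solutions with $\cH_w\equiv0$. By Lemma \ref{neck} and the Harnack inequality, there is $\eta_0>0$ such that every nonzero $w\in\mathcal K$ satisfies $\bar w'\ne0$ and $\bar w''\ge\bar w/2$ wherever $\bar w<\eta_0$. So if $\inf\bar w<\eta_0$, then $\bar w$ decreases to zero towards one end, and Lemma \ref{liou} applies. Thus each $w\in\mathcal K$ is zero, or is a translate of $V$, or satisfies $\bar w\ge\eta_0$ everywhere.

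The last case does not occur. Choose $M$ with $V(M)<\eta_0/2$. The function $t\mapsto\min_{|s-t|\le M}\bar w_k(s)$ is continuous and tends to zero at infinity. If the last case occurred, then along a subsequence this function would equal $\frac34\eta_0$ at some point $t_k$. A limit of $w_k(\cdot+t_k)$ would then belong to none of the three cases.

\emph{Step 3.} Take as centres of $\sigma_k$ the critical points of $\bar w_k$ at which $\bar w_k\ge V(0)/2$. Translated by any choice of such points, $w_k$ converges to $V$ in $C^2_{\rm loc}$. The only critical point of $V$ is non-degenerate. So for large $k$ the centres are finite in number, and their least distance tends to infinity.

Let $s_k\in\R$ be arbitrary, and pass to a subsequence. If $s_k$ stays at bounded distance from the centres, then $w_k(\cdot+s_k)$ and $\sigma_k(\cdot+s_k)$ tend to the same translate of $V$. If this distance tends to infinity, both tend to zero. Hence $\|w_k-\sigma_k\|_{L^\infty}\to0$.
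\end{proof}

\section{A reduction that is uniform in the number of bubbles}\label{sec3}
In this section $\delta>0$ is small and $-\delta^3\le\ve\le\ve_1$. A \emph{$\delta$-configuration} consists of an integer $m\ge1$, points $t_1<\dots<t_m$ with $t_{i+1}-t_i\ge1/\delta$, and vectors $y_i\in\R^n$ with $|y_i|\le\delta$. Implicit constants do not depend on $\delta$, $\ve$ or the configuration. The symbol $o(1)$ refers to $\delta\to0$, and is uniform in $\ve$ and the configuration.

Let $Q_i:=e^{t_i-t_{i+1}}$ and $s_i:=\frac12(t_i+t_{i+1})$ for $1\le i<m$. Let $Q_0=Q_m=0$, $s_0=-\infty$ and $s_m=+\infty$. Put
\[
I_i:=[s_{i-1},s_i),\quad V_i:=V(\cdot-t_i),\quad\sigma:=\sum_iV_i,\quad\sigma_i:=\sigma-V_i,\quad\cL_\sigma:=L-q\sigma^{p-2}.
\]
Intervals are identified with the corresponding slabs of $\Cy$. For a sequence $x$ let
\[
\hat x_i:=\max_j2^{-|i-j|}|x_j|,
\]
so that $|\hat x|_2\lesssim|x|_2$. We also regard $\hat x$ as the function equal to $\hat x_i$ on $I_i$. On $I_i$ we have
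\begin{equation}\label{cell}
\sigma\approx V_i,\quad \sigma_i\approx Q_ie^{s-t_i}+Q_{i-1}e^{t_i-s}\lesssim\min\{\sigma,\hat Q_i/\sigma\},\quad\sum_{j\ne i}|y_j|V_j\lesssim\hat y_i\sigma_i .
\end{equation}

Fix $\beta\in(0,1)$ with $\beta>3-p$, and let $\beta'=\frac{1+\beta}2$. A function $\omega\ge0$ on $\R$ is \emph{admissible} if $\omega(s)\le4e^{\beta'|s-s'|}\omega(s')$ for all $s,s'$. For small $\delta$, the functions $\sigma^\beta$, $\hat Q\sigma^{-\beta}$ and $\hat y\hat Q\sigma^{-\beta}$ are admissible.

Let $Z^0$ be a positive multiple of $V'$, and let $Z^l$ be a positive multiple of $V^{p/2}\theta_l$ for $1\le l\le n$. Put $K^l:=qV^{p-2}Z^l$, and normalize so that $\int_\Cy K^lZ^l=1$. With $Z=(Z^1,\dots,Z^n)$ and $K=(K^1,\dots,K^n)$,
\[
\cL_VZ^0=0,\qquad\cL_VZ=\ve Z .
\]
A subscript $i$ denotes translation by $t_i$. We write $\phi\perp K$ if $\int\phi K_i^l=0$ for all $i$ and all $0\le l\le n$. For $\lambda=(\lambda_i)$ with $\lambda_i=(c_i,d_i)\in\R\times\R^n$, we set
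\[
K[\lambda]:=\sum_i(c_iK_i^0+d_i\cdot K_i).
\]
By the Cauchy-Schwarz inequality, $\|\sum_ix_iV_i\|_{L^2}\lesssim|x|_2$. In particular $\|K[\lambda]\|_{L^2}\lesssim|\lambda|_2$.

\subsection{The linear problem}
\begin{lemma}\label{lin}
For small $\delta$ and each $f\in H^{-1}(\Cy)$, there is a unique pair $(\phi,\lambda)$ with $\phi\in H^1(\Cy)$, $\phi\perp K$ and $\cL_\sigma\phi=f+K[\lambda]$. Moreover:

{\rm(i)} $\|\phi\|+|\lambda|_2\lesssim\|f\|_*$;

{\rm(ii)} if $|f|\le\omega$ and $\omega$ is admissible, then $|\phi|\lesssim\omega$ and $|\lambda_i|\lesssim\omega(t_i)$;

{\rm(iii)} if $|f|\le\sigma^{p/2}$, then $|\phi|+|\nabla\phi|\lesssim\sigma$ and $|\lambda_i|\lesssim1$.
\end{lemma}
\begin{proof}
Let $g=L^{-1}f$. We claim that for every solution and every admissible $\omega$,
\begin{equation}\label{apriori}
[g]\le\omega\quad\Longrightarrow\quad[\phi]\lesssim\omega,\quad|\lambda_i|\lesssim\omega(t_i).
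\end{equation}
Since $\omega+\eta$ is admissible for every $\eta>0$, we may assume $\inf\omega>0$. Then $[\phi]/\omega$ is bounded. If \eqref{apriori} fails, there is a sequence with $\delta\to0$, $\ve\to\ve_\infty\ge0$ and
\[
\sup[\phi]/\omega+\max_i|\lambda_i|/\omega(t_i)=1,\qquad\sup[g]/\omega\to0 .
\]
For any choice of indices $i$, the functions $(\phi-g)(\cdot+t_i)/\omega(t_i)$ are bounded in $H^2_{\rm loc}$. So, along a subsequence, $\phi(\cdot+t_i)/\omega(t_i)\to\varphi$ in $C_{\rm loc}(\R;L^2(\Sp))$ and $\lambda_i/\omega(t_i)\to(c,d)$. The limit satisfies
\[
\cL_V\varphi=cK^0+d\cdot K,\quad[\varphi]\lesssim e^{\beta'|s|},\quad\int\varphi K^l=0\quad(0\le l\le n).
\]
As $\beta'<1$, we have $\varphi=L^{-1}(qV^{p-2}\varphi+cK^0+d\cdot K)$. Iterating \eqref{green} shows that $\varphi$ decays exponentially, so $\varphi\in H^1(\Cy)$. Testing with $Z^0$ gives $c=0$. Then $\bar\varphi$ is a multiple of $V'$, and so $\bar\varphi=0$. Next, $\langle\cL_V\varphi,\varphi\rangle=0$, and this quadratic form increases with $\ve$. By Lemma \ref{known}(a), $\varphi$ is a combination of the $Z^l$. Hence $\varphi=0$ and $d=0$.

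It follows that $\max_i|\lambda_i|/\omega(t_i)\to0$. Since $\sigma$ is small away from the centres, also $\sup\sigma^{p-2}[\phi]/\omega\to0$. Now \eqref{green} and the identity $\phi=g+L^{-1}(q\sigma^{p-2}\phi+K[\lambda])$ give $\sup[\phi]/\omega\to0$. This contradiction proves \eqref{apriori}.

Uniqueness follows from \eqref{apriori}, and existence from the Fredholm alternative. For (i), take $\omega(s)=\sup_{s'}e^{-\beta'|s-s'|}[g](s')$. The trace inequality on unit slabs gives $\|\omega\|_{L^2(\R)}\lesssim\|g\|=\|f\|_*$. Hence $\|\phi\|_{L^2}+|\lambda|_2\lesssim\|f\|_*$, and the equation then bounds $\|\phi\|$. Part (ii) follows from \eqref{green}, \eqref{apriori} and interior estimates.

For (iii), apply (ii) with a multiple of $\sigma^\beta$. This gives $|L\phi|\lesssim\sigma^\tau\approx\sum_iV_i^\tau$ with $\tau=\min\{\frac p2,p-2+\beta\}>1$. Since $e^{-|\cdot|}*V^\tau\lesssim V$, we get $|\phi|\lesssim\sigma$. Interior estimates bound the gradient.
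\end{proof}

For bounded $\phi$, estimates (i) and (ii) persist if the potential $q\sigma^{p-2}$ is changed by $o(1)$ in $L^\infty$, since the extra term can be absorbed. (In (ii), first replace $\omega$ by $\omega+\eta$.)

\subsection{One bubble}
\begin{lemma}\label{one}
For small $\delta$ and $|y|\le\delta$ there are positive functions $W_y$, smooth and $O(n)$-equivariant in $y$, such that $W_0=V$ and
\[
LW_y-W_y^q=\mu(|y|)\,y\cdot K,\qquad\int(W_y-V)K^0=0,\qquad\int W_yK=y,
\]
\begin{equation}\label{Wy}
|\partial_yW_y|+|\nabla\partial_yW_y|\lesssim V,\qquad|\partial_yW_y-Z|\lesssim(|\ve|+|y|)V .
\end{equation}
If $\ve\ge0$, then $\mu(r)\approx\ve+r^2$. If $\ve<0$, there is $r_*\approx|\ve|^{1/2}$ such that $\mu(r)/(r^2-r_*^2)\approx1$. If $\ve=0$, then $\mu(r)=R_0r^2+O(r^4)$ with $R_0>0$.
\end{lemma}
\begin{proof}
We look for $W_y=V+\xi$, where $\xi=y\cdot Z+\psi$, $\psi\perp K$ and
\[
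\cL_V\psi=-\ve\,y\cdot Z+(V+\xi)^q-V^q-qV^{p-2}\xi+K[\lambda].
\]
The map $\xi\mapsto(1+\xi/V)^q\in L^\infty$ is analytic on the open unit ball for the norm $\sup|\xi|/V$. By Lemma \ref{lin}(iii) with $m=1$, the implicit function theorem applies. It gives a unique small solution, whose derivatives in $y$ are bounded uniformly in $\ve$, and \eqref{Wy} follows. By uniqueness, $W_y$ is even in $s$ and equivariant. So the multiplier is $(0,\mu(|y|)y)$, with $\mu$ smooth and even.

Let $\be=(0,\dots,0,1)$, and expand
\[
W_{r\be}=V+rw_1+r^2w_2+r^3w_3+O(r^4V),\qquad\mu(r)=\mu_0+\mu_2r^2+O(r^4).
\]
Then $\mu'(r)=2\mu_2r+O(r^3)$. The function $w_1=Z^n+O(|\ve|V)$ satisfies $\bar w_1=0$, $\cL_Vw_1=\mu_0K^n$ and $\int w_1K^n=1$. Testing with $Z^n$ gives $\mu_0=\ve\int(Z^n)^2+O(\ve^2)$. For $\ve\ge0$, testing with $w_1$ and using Lemma \ref{known}(a) gives $\mu_0\ge\ve\int w_1^2\gtrsim\ve$.

The coefficients $w_j=O(V)$ solve successive linear problems. By Lemma \ref{lin}(i), they and $\mu_2$ depend continuously on $\ve$. All the remaining assertions therefore follow once we know that $R_0:=\mu_2|_{\ve=0}$ is positive.

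Let $\ve=0$, $W=W_{r\be}$ and $J(v)=\frac12\|v\|^2-\frac1p\int v^p$. Then $\frac{\mathrm d}{\mathrm dr}J(W)=\mu(r)r$ and $\|W\|^2-\int W^p=\mu(r)r^2$. So $\|W\|^2$ and $\int W^p$ both equal $\|V\|^2+O(r^4)$, and
\[
\|W\|^2-\|V\|^{2-\frac4p}\|W\|_{L^p}^2=2\big(J(W)-J(V)\big)+O(r^8)=\tfrac12R_0r^4+O(r^6).
\]
The distance from $W$ to the radial functions is at least $\int WK^n=r$. Lemma \ref{known}(b) now gives $R_0>0$.
\end{proof}

For $\ve=0$ we have $w_1=Z^n$, and $w_2\perp K$ solves $\cL_Vw_2=\frac{q(q-1)}2V^{p-3}(Z^n)^2$. Testing the equation for $w_3$ with $Z^n$ gives a formula for $R_0$, and we define
\begin{equation}\label{R}
R:=\Lambda_{\rm FS}^{-\frac{p+2}{2(p-2)}}R_0,\qquad R_0=-q(q-1)\int_\Cy\Big(V^{p-3}(Z^n)^2w_2+\frac{p-3}6V^{p-4}(Z^n)^4\Big).
\end{equation}
Set $r_*:=0$ if $\ve\ge0$, and let $z(r):=\min\{r,|r-r_*|\}$. Then $W_y\in\M$ exactly when $z(|y|)=0$, and
\begin{equation}\label{mu}
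|\mu(r)|r\approx(|\ve|+r^2)z(r),\qquad\mu(r)\gtrsim|\ve|+r^2\quad\text{if }r\ge2r_* .
\end{equation}

\subsection{Chains of bubbles}
For a $\delta$-configuration, let $W_i:=W_{y_i}(\cdot-t_i)$, $\bW:=\sum_iW_i$ and $z_i:=z(|y_i|)$.

\begin{lemma}\label{chain}
For small $\delta$ there are $\phi\perp K$ and $\lambda_i=(c_i,d_i)$ such that $\cU:=\bW+\phi$ satisfies
\begin{equation}\label{U}
L\cU-\cU^q=K[\lambda],\qquad|\cU-\sigma|+|\nabla(\cU-\sigma)|\le o(1)\sigma,
\end{equation}
\begin{equation}\label{phi}
|\phi|\lesssim\hat Q\sigma^{-\beta},\qquad|c_i|\lesssim\hat Q_i,\qquad\|\phi\|\lesssim|F(Q)|_2 .
\end{equation}
They depend continuously on $(t,y)$ and are $O(n)$-equivariant. Moreover,
\begin{equation}\label{key}
d_i=\big(\mu(|y_i|)+A_1(Q_{i-1}+Q_i)\big)y_i+O\big(|\ve|+o(1)\big)\hat Q_i\hat y_i,\qquad A_1:=\frac{p^2A^2}{q\int_\R V^{2p-2}}>0 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: construction.} Write $d_i=\mu(|y_i|)y_i+e_i$ and $\lambda_i'=(c_i,e_i)$. We must solve
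\[
\cL_\sigma\phi=\mathcal E+\big((\bW+\phi)^q-\bW^q-q\sigma^{p-2}\phi\big)+K[\lambda'],\qquad\mathcal E:=\bW^q-\sum_jW_j^q .
\]
On $I_i$ we have $|\mathcal E|\lesssim\sigma^{p-2}\sigma_i$. Hence, by \eqref{cell},
\[
|\mathcal E|\le o(1)\sigma^{p/2},\quad|\mathcal E|\lesssim\hat Q\sigma^{-\beta},\quad\|\mathcal E\|_{L^2}^2\lesssim\sum_{i<m}Q_i^2\int_0^{s_i-t_i}e^{2(3-p)s}\dd s\approx|F(Q)|_2^2 .
\]
Since $\bW=(1+O(\delta))\sigma$, Lemma \ref{lin}(iii) yields a contraction on $\{|\phi|\le c\sigma\}$ for a small fixed $c>0$. Its fixed point satisfies $|\phi|+|\nabla\phi|\le o(1)\sigma$, which gives \eqref{U}. The term in parentheses is then $o(1)|\phi|$, so Lemma \ref{lin}(i) and (ii) give \eqref{phi}. Continuity and equivariance follow from the uniqueness of the fixed point and the Arzel\`a-Ascoli theorem.

\emph{Step 2: dependence on $y$.} A superscript $\circ$ marks the objects for the same $t$ and $y=0$. They are radial, and $e^\circ=0$. Put
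\[
\psi:=\phi-\phi^\circ,\qquad\Theta:=\cU^q-\sum_jW_j^q,\qquad\omega:=\hat y\hat Q\sigma^{-\beta},
\]
so that
\begin{equation}\label{psi}
L\psi=\Theta-\Theta^\circ+K[\lambda'-\lambda^\circ].
\end{equation}
Fix $i$. On $I_i$, let $\xi=\cU-W_i$ and $\xi^\circ=\sigma_i+\phi^\circ$. With $f(w,\xi)=(w+\xi)^q-w^q$,
\begin{equation}\label{three}
\Theta-\Theta^\circ=\big(f(W_i,\xi)-f(W_i,\xi^\circ)\big)+\big(f(W_i,\xi^\circ)-f(V_i,\xi^\circ)\big)-\sum_{j\ne i}(W_j^q-V_j^q).
\end{equation}
For $j\ne i$ we have $|Z_j|\lesssim V_j^{p/2}=o(1)V_j$ on $I_i$. Thus \eqref{Wy} and \eqref{cell} give
\[
\xi-\xi^\circ=\psi+O\big(|\ve|+o(1)\big)\hat y_i\sigma_i .
\]
The first term in \eqref{three} equals $q\sigma^{p-2}(1+o(1))(\xi-\xi^\circ)$. The second is $O(|y_i|\sigma^{p-2}|\xi^\circ|)$, and the third is $O(\hat y_i\sigma_i^q)$. Hence $\Theta-\Theta^\circ=(q\sigma^{p-2}+o(1))\psi+O(\omega)$ on $\Cy$. By Lemma \ref{lin}(ii),
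\begin{equation}\label{rough}
|\psi|+|\Theta-\Theta^\circ|\lesssim\omega,\qquad|e_i|\lesssim\omega_i:=\hat y_i\hat Q_i .
\end{equation}
In proving \eqref{key} we may therefore assume $\omega_i>0$.

\emph{Step 3: the leading term.} Put $\Xi:=\Theta-\Theta^\circ-qV_i^{p-2}\psi$, and test \eqref{psi} with $Z_i$. Since $\int|K_j||Z_i|\lesssim e^{-|t_i-t_j|}$ and $\omega_j\le4^{|i-j|}\omega_i$, we obtain
\[
e_i=-\int_\Cy\Xi Z_i+O\big(|\ve|+o(1)\big)\omega_i .
\]
By \eqref{rough} and the admissibility of $\omega$, the region $|s-t_i|>M$ contributes $O(e^{-\alpha M}\omega_i)$. For fixed $M$, we have $\xi^\circ=o(1)V_i$ on $|s-t_i|\le M$. There the second term in \eqref{three} equals $q(q-1)(1+o(1))V_i^{p-3}\xi^\circ(W_i-V_i)$, and the third is $o(1)\omega_i$. By \eqref{Wy}, on this region
\[
\Xi=q(q-1)V_i^{p-3}\xi^\circ\,y_i\cdot Z_i+O\big(|\ve|+o(1)\big)\omega_iV_i^{-\beta},
\]
where only the rate of the $o(1)$ depends on $M$. Therefore
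\begin{equation}\label{ei}
e_i=-\frac{(q-1)\,y_i}{\int_\R V^{2p-2}}\int_{t_i-M}^{t_i+M}V_i^{2p-3}\xi^\circ\dd s+O\big(|\ve|+o(1)+e^{-\alpha M}\big)\omega_i .
\end{equation}

\emph{Step 4: the coefficient.} Take any sequence of configurations and indices $i$ with $\delta\to0$. Along a subsequence, $Q_i/\hat Q_i\to a_+$ and $Q_{i-1}/\hat Q_i\to a_-$. By \eqref{phi} and the equation for $\phi^\circ$, we may also assume that, locally uniformly,
\[
\sigma_i(\cdot+t_i)/\hat Q_i\to\zeta:=A(a_+e^s+a_-e^{-s}),\qquad\phi^\circ(\cdot+t_i)/\hat Q_i\to\varphi .
\]
Here $|\varphi|\lesssim e^{\beta|s|}$ and $\cL_V\varphi=qV^{p-2}\zeta+cK^0$ for some $c\in\R$. We use the even function $G:=V^q-pV$. A direct computation, also made in \cite[Section 3]{ZZ}, gives $\cL_VG=\frac{2q(q-1)}pV^{2p-3}$. Since $K^0$ is odd and $G\sim-pAe^{-|s|}$,
\[
\frac{2q(q-1)}p\int_\R V^{2p-3}(\zeta+\varphi)=\int_\R(G-G'')\zeta=\big(G\zeta'-G'\zeta\big)\Big|_{-\infty}^{+\infty}=-2pA^2(a_++a_-).
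\]
Insert this in \eqref{ei}, letting first $\delta\to0$ and then $M\to\infty$. This proves \eqref{key}.
\end{proof}

We do not expand the multipliers $c_i$, because the errors would accumulate along the chain. We use an exact identity instead. Let $h_i:=\cH_\cU(s_i)$ for $1\le i<m$, and $h_i:=0$ for all other $i\in\mathbb Z$. Put $(\partial h)_i:=h_i-h_{i-1}$.

\begin{lemma}\label{toda}
With $h_*:=2A^2|\Sp|$, we have $h_i=(h_*+o(1))Q_i$ and $|\partial h|_2\lesssim|\lambda|_2$. If all $d_i$ vanish, then also $|\lambda|_2\lesssim|\partial h|_2$.
\end{lemma}
\begin{proof}
We have $\sigma(s_i)=(2A+o(1))Q_i^{1/2}$ and $\sigma'(s_i)=o(1)Q_i^{1/2}$. So the first claim follows from \eqref{U}. By \eqref{ham},
\[
(\partial h)_i=\int_{I_i}K[\lambda]\,\partial_s\cU .
\]
Since $\|\partial_s\cU\|_{L^2(I_i)}\lesssim1$, the second claim follows. Write $V'=k_0Z^0$. Then $\int_{I_i}K_j^0\partial_s\cU$ equals $k_0+o(1)$ if $j=i$, and $o(1)2^{-|i-j|}$ otherwise. This matrix has a bounded inverse on $\ell^2$, which gives the third claim.
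\end{proof}

Finally, every approximate solution is close to a chain.

\begin{lemma}\label{red}
For every small $\delta$ there is $\eta\in(0,\delta^3]$ with the following property. Let $-\eta\le\ve\le\ve_1$, $0\le v\in H^1(\Cy)$ and $(1+\|v\|)\Gamma(v)\le\eta$. Then either $\|v\|\lesssim\Gamma(v)$, or there is a $\delta$-configuration with $m\lesssim\|v\|^2$ such that $\rho:=v-\cU$ satisfies
\begin{equation}\label{rho}
\|\rho\|+|\lambda|_2\lesssim\Gamma(v),\qquad\big\|\cL_\sigma\rho+K[\lambda]-(Lv-v^q)\big\|_*\le o(1)\|\rho\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta'>0$ be small in terms of $\delta$. If $\eta$ is small enough, Lemma \ref{comp} gives points $\tilde t_i$ at mutual distances at least $1/\eta'$ with $\|v-\sum_iV(\cdot-\tilde t_i)\|_\ul\le\eta'$. If the sum is empty, \eqref{slab} gives $\|v\|\lesssim\Gamma(v)$. Otherwise $m\lesssim\|v\|^2$, since a unit slab around each $\tilde t_i$ carries a fixed amount of the norm of $v$. For $|t_i-\tilde t_i|\le\sqrt{\eta'}$ and $|y_i|\le\sqrt{\eta'}$ we have, uniformly in $i$ and $m$,
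\[
\int(v-\bW)K_i^0=k_0(t_i-\tilde t_i)+O(\eta'),\qquad\int(v-\bW)K_i=-y_i+O(\eta').
\]
By Brouwer's theorem, all these integrals vanish for some such $(t,y)$. Then $\rho\perp K$ and $\|\rho\|_\ul=o(1)$. Moreover,
\[
\cL_\sigma\rho+K[\lambda]-(Lv-v^q)=(\cU+\rho)^q-\cU^q-q\sigma^{p-2}\rho .
\]
For every $\tau>0$, the right side is at most $(\tau+o(1)+C_\tau|\rho|^{p-2})|\rho|$ in absolute value. So \eqref{slab} gives the second estimate in \eqref{rho}, and Lemma \ref{lin}(i) gives the first.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}\label{sec4}
We fix $\delta$ so small that the terms $o(1)$ in this section can be absorbed. We then take $\ve_0\le\eta$ sufficiently small, with $\eta$ from Lemma \ref{red}.

\begin{proof}[Proof of \eqref{main}]
Write $E=\|v\|$ and $\Gamma=\Gamma(v)$. Always $D(v)\le E$. If $E\lesssim\Gamma$, this is bounded by a multiple of the first term of \eqref{Omega}. If $E\Gamma\ge\eta/2$, it is bounded by a multiple of the second term. One of these two cases holds when $(1+E)\Gamma>\eta$. So we may assume that the second alternative of Lemma \ref{red} holds.

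\emph{Step 1: the interactions.} By Lemma \ref{toda} and \eqref{rho}, $|\partial h|_2\lesssim\Gamma$. Since $h_0=0$, this and \eqref{phi} give
\begin{equation}\label{Qmax}
\max_iQ_i\lesssim\sqrt m\,\Gamma\lesssim E\Gamma,\qquad\|\phi\|\lesssim EF(E\Gamma).
\end{equation}
Let $x$ be a sequence with $0\le x_i\le1$, extended by zero. Since $Q_j\approx h_j$,
\[
\hat Q_i\hat x_i\lesssim\sum_{j,k\in\mathbb Z}2^{-|j|-|k|}\big(h_{i+k}x_{i+k}+|h_{i+j}-h_{i+k}|\big).
\]
The $\ell^2$-norm of $i\mapsto h_{i+j}-h_{i+k}$ is at most $|j-k|\,|\partial h|_2$. Hence
\begin{equation}\label{env}
|\hat Q\hat x|_2\lesssim|Qx|_2+\Gamma .
\end{equation}

\emph{Step 2: the degenerate components.} Let $\mathcal B=\{i:|y_i|\ge2r_*\}$. For $\ve\ge0$ this is the set of all indices. Put $x_i=|y_i|$ for $i\in\mathcal B$, and $x_i=0$ otherwise. Then $\hat y_i=\hat x_i$ for $i\in\mathcal B$. By \eqref{key}, \eqref{mu} and $A_1>0$,
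\[
(|\ve|+x_i^2+Q_i)x_i\lesssim|d_i|+\big(|\ve|+o(1)\big)\hat Q_i\hat x_i\quad\text{for all }i.
\]
Take $\ell^2$-norms. We have $|\ve|\,|\hat Q\hat x|_2\le o(1)|\ve|\,|x|_2$. By this and \eqref{env}, the error is absorbed by the left side, up to $o(1)\Gamma$. Using \eqref{env} once more, we get
\begin{equation}\label{x}
\big|(|\ve|+x^2)x\big|_2+|\hat Q\hat x|_2\lesssim\Gamma .
\end{equation}
For $i\in\mathcal B$ we have $z_i\le x_i$. For $i\notin\mathcal B$ we have $z_i\le r_*$ and $\hat y_i\le\hat x_i+2r_*$. So \eqref{key}, \eqref{mu} and \eqref{Qmax} give
\[
(|\ve|+z_i^2)z_i\lesssim\big(|d_i|+\hat Q_i\hat x_i\big)+r_*E\Gamma\qquad(i\notin\mathcal B).
\]
Sort these indices according to which of the two terms on the right is larger. With \eqref{x}, we obtain a splitting $z=z'+z''$ into nonnegative sequences such that
\[
\big|(|\ve|+z'^2)z'\big|_2\lesssim\Gamma,\qquad z_i''\lesssim\min\{r_*,E\Gamma/r_*\}.
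\]
H\"older's inequality gives $|z'|_2^3\le m|z'^3|_2$. As $m\lesssim E^2$ and $r_*\approx\sqrt{\ve_-}$, it follows that
\begin{equation}\label{z}
|z|_2\lesssim\min\Big\{\frac\Gamma{|\ve|},E^{2/3}\Gamma^{1/3}\Big\}+E\min\Big\{\sqrt{\ve_-},\frac{E\Gamma}{\sqrt{\ve_-}}\Big\}.
\end{equation}

\emph{Step 3.} Choose $y_i^*$ with $|y_i^*|\in\{0,r_*\}$ and $|y_i-y_i^*|=z_i$. Then $W_{y_i^*}\in\M$, and \eqref{Wy} gives $\|\bW-\sum_iW_{y_i^*}(\cdot-t_i)\|\lesssim|z|_2$. Thus $D(v)\lesssim\|\rho\|+\|\phi\|+|z|_2$. Since $\Gamma\lesssim E$, the term $\|\rho\|\lesssim\Gamma$ is controlled by the first term of \eqref{Omega}. Now \eqref{Qmax} and \eqref{z} give \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Lemma \ref{red} to $v\in\M$. It gives $\rho=0$ and $\lambda=0$. By \eqref{Qmax}, $m=1$ and $\phi=0$. So $v$ is a translate of $W_y$ with $|y|\in\{0,r_*\}$. Conversely, these functions are solutions, and those with $|y|=r_*$ are rotations of one another. Extremals of \eqref{ckn} exist, have one sign and are not radial \cite{CW,FS}, which gives the last claim.
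\end{proof}

To prove sharpness, we must compare a chain with all sums of solutions, whatever their number and position.

\begin{lemma}\label{low}
Every $\delta$-configuration satisfies
\[
|z|_2\lesssim D(\cU)+|Q|_2,\qquad|F(Q)|_2\lesssim D(\cU)+|\lambda|_2 .
\]
\end{lemma}
\begin{proof}
Let $T=\sum_kB_k$ be a finite sum of elements of $\M$. By Corollary \ref{cor} or \cite{DEL}, each $B_k$ is a translate of some $W_{y'}$ with $|y'|\in\{0,r_*\}$. In particular, every partial sum $T'$ satisfies $|\nabla T'|\lesssim T'$. Let $J_i=[t_i-1,t_i+1]$ and $a_i=\|\cU-T\|_{L^2(J_i)}$.

Suppose that $a_i\le\delta$. By the gradient bound, $T=V_i+o(1)$ uniformly on $J_i$. Test the nonnegative function $T^q-\sum_kB_k^q=T^q-LT$ with a cut-off function supported in $J_i$. This shows that it is $o(1)$ at some point of $J_i$. Since $\sum_kB_k^q\le T\max_kB_k^{q-1}$, some summand $B^{(i)}=W_{y'}(\cdot-t')$ satisfies $T-B^{(i)}=o(1)$ at that point, and hence on all of $J_i$. It follows that $t'=t_i+o(1)$.

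\emph{The first estimate.} If $\ve\ge0$, then $T$ is radial and $\int(\cU-T)K_i=y_i+o(1)\hat y_i$. So $|z|_2=|y|_2\lesssim\|\cU-T\|$.

Let $\ve<0$, so that $\ve=o(1)$. If $a_i>\delta$, then $z_i\le a_i$. If $a_i\le\delta$, put $T'=T-B^{(i)}\ge0$ and $\tau=|t'-t_i|+|y'-y_i|$. By \eqref{Wy} and \eqref{phi},
\[
\cU-T=(t'-t_i)V_i'+(y_i-y')\cdot Z_i-T'+O(\hat Q_i)+o(1)\tau\quad\text{on }J_i .
\]
The first two terms have zero integral over $J_i$. Hence
\[
\sup_{J_i}T'\lesssim\int_{J_i}T'\lesssim a_i+\hat Q_i+o(1)\tau .
\]
The functions $V_i',Z_i^1,\dots,Z_i^n$ are orthogonal in $L^2(J_i)$, so $z_i\le\tau\lesssim a_i+\hat Q_i$. Summing the squares gives the first estimate.

\emph{The second estimate.} Let $i<m$, $J_i'=[t_i-1,t_{i+1}+1]$ and $a_i'=\|\cU-T\|_{H^1(J_i')}$. If $a_i'>\delta$, then $F(Q_i)\le a_i'$. Otherwise $T\lesssim1$ on $J_i'$, and $B^{(i)}$, $B^{(i+1)}$ are defined and distinct. On $[t_i,s_i]$,
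\[
T^q-LT\ge(B^{(i)}+B^{(i+1)})^q-(B^{(i)})^q-(B^{(i+1)})^q\gtrsim g_i:=Q_ie^{(3-p)(s-t_i)}.
\]
Test with $\chi g_i$, where $\chi$ is a cut-off function supported in $[t_i,s_i]$ and equal to $1$ on $[t_i+1,s_i-1]$. We have $\int\chi g_i^2\approx\|\chi g_i\|^2\approx F(Q_i)^2$ and
\[
T^q-LT=(T^q-\cU^q)-L(T-\cU)-K[\lambda].
\]
Therefore $F(Q_i)\lesssim a_i'+\|K[\lambda]\|_{L^2(J_i')}$. The slabs $J_i'$ have bounded overlap, so we can sum the squares.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
By \eqref{U}, every chain is positive and satisfies $\|\cU\|\lesssim\sqrt m$ and $\Gamma(\cU)\lesssim|\lambda|_2$. Choose $m\approx E^2$ so that $\|\cU\|\le E$. This $m$ is large if $E_0$ is large. It suffices to realize each of the three terms of \eqref{Omega} separately. Below, $c>0$ is a sufficiently small constant.

\emph{The first term.} Let $\tau=c\min\{\gamma/(E|\ve|),(\gamma/E)^{1/3}\}$ and $y_i=(r_*+\tau)\be$ for all $i$, so that $z_i=\tau$. Take the distances $t_{i+1}-t_i$ so large that the terms containing $Q$ in \eqref{phi}, \eqref{key} and Lemma \ref{low} are negligible. Then \eqref{mu} gives $|\lambda|_2\lesssim\sqrt m(|\ve|+\tau^2)\tau\lesssim c\gamma$, and Lemma \ref{low} gives $D(\cU)\gtrsim\sqrt m\,\tau$.

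\emph{The second term.} Let $y=0$, so that $d=0$ by symmetry. Put
\[
\ell:=cE\gamma,\qquad\ell_i:=\frac\ell m\min\{i,m-i\}.
\]
Let $Q_i$ vary in $[\ell_i/2,2\ell_i]$ for $1\le i<m$. By Lemma \ref{toda}, $h_i-h_*\ell_i$ is negative when $Q_i=\ell_i/2$ and positive when $Q_i=2\ell_i$. The Poincar\'e-Miranda theorem gives a configuration with $h_i=h_*\ell_i$ for all $i$. By the last claim of Lemma \ref{toda},
\begin{equation}\label{small}
|\lambda|_2\lesssim|\partial h|_2\lesssim\ell/\sqrt m\lesssim c\gamma .
\end{equation}
On the other hand, $|F(Q)|_2\gtrsim\sqrt m\,F(\ell)\ge\sqrt m\,\ell$. For large $m$, Lemma \ref{low} gives $D(\cU)\gtrsim\sqrt m\,F(\ell)\approx EF(E\gamma)$.

\emph{The third term.} Let $\ve<0$ and $\ell:=c\min\{E\gamma,r_*^2\}$. Let $\ell_i$ and $Q_i$ be as before, and let $y_i=r_i\be$ with $r_i\in[r_*/2,r_*]$. By equivariance, $d_i$ is parallel to $\be$. We have $\hat y_i\approx r_*$. We also have $\hat Q_i\approx\ell_{i-1}+\ell_i$, because $\ell_j\le\ell_i+|i-j|\ell/m$ and $\ell_{i-1}+\ell_i\ge\ell/m$. Hence \eqref{key} gives
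\[
d_i\cdot\be-\mu(r_i)r_i\approx(\ell_{i-1}+\ell_i)r_* .
\]
So $d_i\cdot\be$ is positive when $r_i=r_*$. Since $\ell\le cr_*^2$, it is negative when $r_i=r_*/2$. The Poincar\'e-Miranda theorem in the variables $(Q,r)$ gives a configuration with $h_i=h_*\ell_i$ and $d_i=0$ for all $i$. Then \eqref{small} holds again. By \eqref{mu}, $z_i\approx(\ell_{i-1}+\ell_i)/r_*$. Thus $|z|_2\approx\sqrt m\,\ell/r_*$, while $|Q|_2\lesssim\sqrt m\,\ell$. As $r_*$ is small, Lemma \ref{low} gives
\[
D(\cU)\gtrsim\sqrt m\,\ell/r_*\approx E\min\{r_*,E\gamma/r_*\}.
\]
This completes the proof of Theorem \ref{thm1}.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec5}
\begin{proof}[Proof of Theorem \ref{thm2}]
Here constants may depend on $\nu$, and $o(1)$ refers to $\Gamma=\Gamma(v)\to0$. Estimate \eqref{proj} is trivial when $\Gamma$ is bounded away from zero. As $\Gamma\to0$, Lemma \ref{red} applies with $\delta\to0$, and $m\lesssim1$. By \eqref{Qmax} and \eqref{z}, $Q_i\lesssim\Gamma$ and $|y|_2\lesssim\Gamma^{1/3}$. Hence $\|v\|^2=m\|V\|^2+o(1)$, and so $m=\nu$. Since $\phi=0$ for $m=1$, \eqref{Wy}, \eqref{phi} and \eqref{rho} give
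\begin{equation}\label{exp}
\Big\|v-\sigma-\sum_iy_i\cdot Z_i\Big\|\lesssim\vartheta:=|y|_2^2+F_1(\Gamma)=o(\Gamma^{1/3}).
\end{equation}

\emph{The upper bound in {\rm(i)}.} Let $\zeta=\sum_id_i\cdot Z_i$. As $\ve=0$,
\[
\|\zeta\|=(1+o(1))|d|_2,\quad\int K[\lambda]\zeta=(1+o(1))|d|_2^2,\quad\|\cL_\sigma\zeta\|_*=o(1)|d|_2 .
\]
Testing the second estimate in \eqref{rho} with $\zeta$ therefore gives $|d|_2\le(1+o(1))\Gamma$. By \eqref{key}, $d_i=R_0|y_i|^2y_i+o(\Gamma)$. With \eqref{exp} and H\"older's inequality,
\[
D_\nu(v)^3\le|y|_2^3+o(\Gamma)\le\nu\Big(\sum_i|y_i|^6\Big)^{1/2}+o(\Gamma)\le\Big(\frac\nu{R_0}+o(1)\Big)\Gamma .
\]
Going back to $\R^n$ replaces $R_0$ by $R$.

\emph{Proof of \eqref{proj}.} Let $\sigma^*=\sum_iV(\cdot-t_i^*)$ attain $D_\nu(v)$. Since $v-\bar v$ is orthogonal to all radial functions, $\sigma^*$ also minimizes the distance to $\bar v$. So $\|\bar v-\sigma^*\|\le\|\bar v-\sigma\|\lesssim\vartheta$, and $\|\sigma-\sigma^*\|\lesssim\vartheta$. Each $t_i$ then has some $t_j^*$ at bounded distance, and the $t_i$ are far apart. After relabelling, $t_i^*-t_i=o(1)$, and then $|t_i^*-t_i|\lesssim\vartheta$. Thus \eqref{exp} also holds with $t_i^*$ in place of $t_i$. The range of $\Pi$ is spanned by the functions $Z^l(\cdot-t_i^*)$, $l\ge1$, and $\Pi\sigma^*=0$. Hence
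\[
\|v-\Pi v-\sigma^*\|\lesssim\vartheta,\qquad|y|_2\lesssim\|\Pi v\|+\vartheta .
\]
The second inequality gives $\vartheta\lesssim\|\Pi v\|^2+F_1(\Gamma)$. Also $\|\Pi v\|\le D_\nu(v)\lesssim\Gamma^{1/3}$. This proves \eqref{proj}. If $\nu\ge2$ and $p\le\frac73$, then $\Gamma^{2/3}\le F_1(\Gamma)$ for $\Gamma\le1$.

\emph{Optimality.} Let $v=\sum_{i=1}^\nu W_{r\be}(\cdot-t_i)$, where $r\to0$ and the distances between the $t_i$ tend to infinity sufficiently fast. Then
\[
\Gamma(v)=(1+o(1))\sqrt\nu\,R_0r^3,\qquad D_\nu(v)\ge\|v-\bar v\|=(1+o(1))\sqrt\nu\,r .
\]
This completes the proof of (i). For these functions $D_\nu(v)$ is attained, since minimizing centres stay near the $t_i$, and $\|\Pi v\|\approx r$. The equation for $w_2$ shows that $w_2$ has a nonzero component along the spherical harmonics of degree two. The corresponding component of $v$ is unchanged when we subtract $\Pi v+\sigma^*$. So the left side of \eqref{proj} is at least $cr^2$. If $\nu=1$ or $p>\frac73$, then $F_1(\Gamma(v))=o(r^2)$, and neither exponent can be increased.
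\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Now $\kappa>0$ is arbitrary and fixed. Constants may depend on $\kappa$, on $E$ and on the profiles below.

\emph{Step 1: one profile.} Let $B\in\M$. We show that $D(v)\lesssim\Gamma(v)^\tau$ for some $\tau>0$ and all $v\ge0$ close to $B$ in $H^1(\Cy)$.

As at the start of the proof of Lemma \ref{liou}, $B\approx\bar B\approx e^{-|s|}$. The kernel of $\cL_B=L-qB^{p-2}$ is finite-dimensional. Let $Y=(Y^l)$ be an $H^1$-orthonormal basis of it. Iterating \eqref{green} gives $|Y|\lesssim B$. By the Fredholm alternative and the same iteration, Lemma \ref{lin}(i) and (iii) hold with $B$ and $LY^l$ in place of $\sigma$ and $K_i^l$. As in Lemma \ref{one}, the analytic implicit function theorem now gives positive functions $B_y$, for $y$ near $0$, with
\[
B_0=B,\qquad\int(B_y-B)LY=y,\qquad LB_y-B_y^q=\lambda(y)\cdot LY .
\]
The map $y\mapsto B_y\in H^1(\Cy)$ is Lipschitz, and $\lambda$ is real analytic.

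Given $v$, take $y=\int(v-B)LY$. The last part of the proof of Lemma \ref{red} gives $\|v-B_y\|+|\lambda(y)|\lesssim\Gamma(v)$. By the \L ojasiewicz inequality \cite{Loj}, there is $\tau\in(0,1]$ such that $\operatorname{dist}(y,\lambda^{-1}(0))\lesssim|\lambda(y)|^\tau$ near $0$. Since $B_{y'}\in\M$ when $\lambda(y')=0$, the claim follows.

\emph{Step 2: cutting the necks.} If the theorem fails, there are $v_k\ge0$ with $\|v_k\|\le E$ and $D(v_k)>k\Gamma_k^{1/k}$, where $\Gamma_k=\Gamma(v_k)$. Then $0<\Gamma_k\to0$. Let $w_k>0$ be given by Lemma \ref{reg}. We apply the global compactness principle at bounded energy (see \cite{Str,CW}). Along a subsequence,
\[
\Big\|w_k-\sum_{i=1}^mB_i(\cdot-t_i^k)\Big\|\to0,\qquad B_i\in\M,\quad t_{i+1}^k-t_i^k\to\infty .
\]
The convergence is also uniform, as $w_k$ is bounded in $C^1$. If $m=0$, then $D(v_k)\le\|v_k\|\lesssim\Gamma_k$, a contradiction.

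Otherwise, for $i<m$ let $s_i^k$ be a minimum point of $\bar w_k$ on $[t_i^k,t_{i+1}^k]$. The minimum value tends to zero, and $|s_i^k-t_j^k|\to\infty$ for all $j$. Since $|\cH_{w_k}|+\|Lw_k-w_k^q\|_{L^\infty}\lesssim\Gamma_k$, Lemma \ref{neck} forces $\bar w_k(s_i^k)\lesssim\Gamma_k^{1/2}$. By the Harnack inequality and interior estimates,
\[
w_k+|\nabla w_k|\lesssim\Gamma_k^{1/2}\quad\text{for }|s-s_i^k|\le1 .
\]
Let $\chi_1,\dots,\chi_m$ be a partition of unity in $s$ whose transitions take place in these slabs. Then $\Gamma(\chi_iw_k)\lesssim\Gamma_k^{1/2}$, and $(\chi_iw_k)(\cdot+t_i^k)\to B_i$ in $H^1(\Cy)$. The function $D$ is subadditive, so Step 1 gives
\[
D(v_k)\le\|v_k-w_k\|+\sum_{i=1}^mD(\chi_iw_k)\lesssim\Gamma_k^{\tau/2}
\]
with $\tau>0$ independent of $k$. This contradicts the choice of $v_k$.
\end{proof}

\end{document}
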